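\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\begin{center}
{\Large\bf On Holographic Fermi Surfaces of Arbitrary Shape}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study logarithmic violation of the area law in general static, translation
invariant gravitational backgrounds, assuming neither isotropy nor scaling. We
prove that the coefficient of the logarithm, for entangling regions of any shape,
always has the form given by the Widom formula for a Fermi surface. Hyperscaling
violating metrics produce only ellipsoidal Fermi surfaces. We show that every
Widom coefficient is nevertheless realized by an asymptotically AdS solution of an
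Einstein-Dilaton-Axion theory obeying the null energy condition. This condition
restricts the dynamics instead. If the normals of the Fermi surface span $k$
dimensions, the dynamical exponent is at least $2-1/k$ and the specific heat
exponent is at most $k/(2k-1)$. For every shape, these are the best bounds that
follow from the null energy condition. In particular, a linear specific heat
requires a flat Fermi surface.
\end{abstract}

\section{Introduction}

Gauge/gravity duality describes metallic states whose Fermi surfaces may be
invisible to gauge invariant correlators. One can still look for such surfaces in
the entanglement entropy. For $N_f$ species of free fermions filling a Fermi sea
$\Gamma$ in $d$ spatial dimensions, the entropy of a region $A$ dilated by a large
factor $L$ obeys the Widom formula \cite{GK,LSS}
\be\label{widom}
S(LA)\simeq\frac{N_f}{12}\,\frac{L^{d-1}\ln L}{(2\pi)^{d-1}}
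\int_{\partial A}\int_{\partial\Gamma}|n\cdot n_p| ,
\ee
where $n$ and $n_p$ are the unit normals of $\partial A$ and $\partial\Gamma$. The
logarithm signals a Fermi surface, and the dependence of its coefficient on $A$
carries information about the shape of that surface.

On the gravity side a logarithm appears in the hyperscaling violating metric
\be\label{iso}
ds^2=r^{\frac{2\theta}{d}}\left(-\frac{dt^2}{r^{2z}}+\frac{dr^2+d\vec x^{\,2}}{r^2}\right)
\ee
at $\theta=d-1$ \cite{OTU,HSS,Dong}. Ogawa, Takayanagi and Ugajin \cite{OTU}
obtained it for strips and, numerically, for a disk. Huijse, Sachdev and Swingle
\cite{HSS} used a near boundary expansion to argue that for any smooth region the
coefficient is proportional to the area of $\partial A$, as expected of a spherical
Fermi surface.\footnote{For further results on shape dependence in \eqref{iso}, see
\cite{Cavini}.} These works also showed that the null energy condition requires
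$z\geq 2-1/d$. Since the specific heat scales as $T^{1/z}$, this excludes an
isotropic Landau Fermi liquid.

Alishahiha and Yavartanoo \cite{AY} extended the entropy computation to the
spatially anisotropic metric
\be\label{aniso}
ds^2=r^{\frac{2\theta}{d}}\left(\frac{dy^2}{r^{2z}}
+\frac{-dt^2+dr^2+\sum_{i=1}^{d-1}dx_i^2}{r^2}\right).
\ee
They found a logarithm at $\theta=d-1$ for a strip whose width is along $y$, and at
$\theta=d+z-2$ for a strip whose width is along one of the $x_i$. Strips and energy
conditions in anisotropic power law backgrounds have since been studied in
\cite{Fan,GP,CG,ABG}, and large families of such solutions were constructed in
\cite{GGP,GGMPR}. Tilted strips and multipartite quantities in anisotropic
backgrounds were considered recently in \cite{Chen1,Chen2}. It is also known that
anisotropy can evade the isotropic bound: the $AdS_3\times\mathbb R^2$ throat of a
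magnetic brane has both a logarithm and a linear specific heat \cite{SwingleB}, and
a linear specific heat is allowed for anisotropic metrics in $d=2$ \cite{Fan}. To
our knowledge it has not been determined which shape dependences holography can
produce, or how they restrict the thermodynamics.

In this paper we answer both questions for all static metrics which are invariant
under spatial translations,
\be\label{metric}
ds^2=-N(u)^2dt^2+b(u)^2du^2+g_{ij}(u)\,dx^idx^j,\qquad \sqrt{\det g}=e^{-u}.
\ee
The functions $N$, $b$ and the matrix $g$ are otherwise arbitrary. We will show
that whenever the logarithmic term exists for all regions it is given by
\be\label{main1}
S(LA)=\frac{L^{d-1}\ln L}{4G_N}\left(\int_{\partial A}W(n)+o(1)\right),\qquad
W(n)=\lim_{U\to\infty}\frac1U\int_0^U du\;b\,e^{-u}\sqrt{g^{ij}n_in_j},
\ee
and that $W$ has the form \eqref{widom} for some Fermi surface. Conversely, every
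Fermi surface is obtained from a solution satisfying the null energy condition.

The quantity which this condition does constrain is the rank $k$ of the Fermi
surface, by which we mean the dimension of the space spanned by its normals. We
will prove
\be\label{main2}
\hat z\geq 2-\frac1k,\qquad\qquad s\geq T^{\frac{k}{2k-1}+o(1)}\quad (T\to0).
\ee
Here $\hat z$ is a dynamical exponent defined by the propagation of light, and $s$
is the thermal entropy density. The second bound assumes only that \eqref{main1}
persists on lengths for which the thermal entropy is negligible. For isotropic
power law metrics \eqref{main2} reduces to the result of \cite{OTU,HSS}.

In section two we derive \eqref{main1} and apply it to the metric \eqref{aniso}.
Section three contains the proof of \eqref{main2}. In section four we construct
backgrounds with a prescribed Fermi surface which saturate these bounds, and we
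close with some discussions. Throughout, $d\geq2$ and the bulk theory is classical
Einstein gravity coupled to matter.

\section{Holographic entanglement entropy}

In this section no field equations or energy conditions are used. We place the UV
cutoff at $u=0$ and rescale the $x^i$ so that $g_{ij}(0)=\delta_{ij}$. The
coordinate $u$ runs over $[0,\infty)$ for a ground state and over $[0,u_h)$ for a
black brane.\footnote{The choice $\sqrt{\det g}=e^{-u}$ is automatically available
under the null energy condition. If $\rho$ is proper radial distance and
$\Theta=-\partial_\rho\ln\sqrt{\det g}$, that condition gives
$\partial_\rho(\Theta/N)\geq0$. Thus $\Theta$ stays positive if it is positive near
the boundary.}

By a region we mean a bounded set $A\subset\mathbb R^d$ of finite perimeter
$|\partial A|$ and nonzero volume $|A|$. Its entropy is \cite{RT}
\be
S(LA)=\frac{1}{4G_N}\inf_\gamma\mathrm{Area}(\gamma),
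\ee
where $\gamma$ lies at constant time and, together with $LA$, bounds a bulk set $E$.
We will estimate the area of every such surface, so that nothing has to be assumed
about the topology or smoothness of the minimal one.\footnote{One may take $E$ to
be any set of locally finite perimeter. The slicing formulas used below are
standard in that setting \cite{Maggi}. Our lower bounds also hold if $E$ is allowed
to reach the IR end of the geometry.}

\subsection{Bounds on the minimal area}

Let $(\xi_u,\xi_x)$ be the unit normal of $\gamma$ in the flat metric
$du^2+d\vec x^{\,2}$. With the flat area element understood, one has
\be\label{area}
\mathrm{Area}(\gamma)=\int_\gamma\sqrt{e^{-2u}\xi_u^2+h_u(\xi_x)^2},\qquad
h_u(n)=b\,e^{-u}\sqrt{g^{ij}n_in_j}.
\ee
It is convenient to define
\be
P_u(A)=\int_{\partial A}h_u(n),\qquad H_U(n)=\int_0^Uh_u(n)\,du,\qquad
\cP_U(A)=\int_{\partial A}H_U(n),
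\ee
and $a(L)=4G_NS(LA)/L^{d-1}$. The cylinder $E=[0,U]\times LA$ has a wall of area
$L^{d-1}\cP_U(A)$ and a bottom of area $e^{-U}L^d|A|$. This gives an upper bound on
$a(L)$.

For a lower bound, let $E_u$ be the slice of $E$ at depth $u$, and let
$D(u)=|E_u\triangle LA|$ be the volume of its symmetric difference with $LA$. For
any weight $w\geq0$ and almost every $u$,
\be\label{slice}
\int_\gamma w(u)\,h_u(\xi_x)=\int du\;w(u)\,P_u(E_u),\qquad
D(u)\leq\int_{\gamma\cap\{u'\leq u\}}|\xi_u| .
\ee
The first relation is the coarea formula. The second holds because a radial line
through a point of $E_u\triangle LA$ must cross $\gamma$ between the cutoff and
depth $u$.

We next resolve $h_u$ into contributions of single directions. Write
$h_u(n)=|Mn|$ with a symmetric matrix $M(u)$. The length $|Mn|$ is a fixed multiple
of the average of $|n\cdot M\omega|$ over unit vectors $\omega$. Hence there is an
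even positive measure $\mu_u$ on the unit sphere such that\footnote{This is a bulk
counterpart of the description of a Fermi surface as a collection of one
dimensional modes \cite{SwingleF}.}
\be\label{crofton}
h_u(n)=\int|n\cdot e|\,d\mu_u(e),\qquad
P_u(B)=\int\Lambda_e(B)\,d\mu_u(e),\qquad
\Lambda_e(B)=\int_{\partial B}|n\cdot e| .
\ee
Its total mass $m(u)$ is a fixed multiple of the spherical average of $h_u$.

The quantity $\Lambda_e(B)$ counts the crossings of $\partial B$ by lines parallel to
$e$. A segment with one end in $B$ and one end outside contains a crossing, so
\be\label{cov}
\Lambda^\sigma_e(B)\equiv\frac{|B\triangle(B+\sigma e)|}{\sigma}\leq\Lambda_e(B),
\qquad\sigma>0 .
\ee
For a set of finite perimeter, $\Lambda_e^\sigma\to\Lambda_e$ as $\sigma\to0$
\cite{Galerne}. The convergence is uniform in $e$, since
$|\Lambda^\sigma_e(A)-\Lambda^\sigma_{e'}(A)|\leq|\partial A|\,|e-e'|$. Taking
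$\sigma=\mathrm{diam}\,A$ in \eqref{cov} also gives
\be\label{compare}
c_A\,m(u)\leq P_u(A)\leq|\partial A|\,m(u),\qquad c_A=\frac{2|A|}{\mathrm{diam}\,A}.
\ee

Now apply \eqref{cov} to $E_u$ with displacement $\sigma Le$. Replacing $E_u$ by
$LA$ changes the volume of the symmetric difference by at most $2D(u)$. Integrating
over $\mu_u$, we find for any $\sigma>0$
\be\label{key}
P_u(E_u)\geq L^{d-1}\int\Lambda^\sigma_e(A)\,d\mu_u(e)-\frac{2m(u)D(u)}{\sigma L}.
\ee
Fix $0<\delta<1$. Choose $\sigma$ such that
$\Lambda^\sigma_e(A)\geq(1-\delta/2)\Lambda_e(A)$ for all $e$, and set
$\eta=\delta\sigma c_A/4$. Suppose that $\mathrm{Area}(\gamma)<\eta L^de^{-U}$.
Then \eqref{area} and \eqref{slice} give $D(u)\leq\eta L^d$ for $u\leq U$. By
\eqref{compare} and \eqref{key}, $P_u(E_u)\geq(1-\delta)L^{d-1}P_u(A)$ in this
range, and so $\mathrm{Area}(\gamma)\geq(1-\delta)L^{d-1}\cP_U(A)$. Together with
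the cylinder, we arrive at
\be\label{two}
\min\left\{(1-\delta)\,\cP_U(A),\;\eta Le^{-U}\right\}\;\leq\;a(L)\;\leq\;
\cP_U(A)+|A|\,Le^{-U}.
\ee
This holds for all $L$ and $U$. The constant $\eta$ depends on $A$ and $\delta$ but
not on the background, a fact which we will need at finite temperature.

\subsection{Widom formula}

Consider a ground state geometry. Set $U=\ln L$ on the right of \eqref{two}, and
$U=p\ln L$ with $p<1$ on the left. After division by $\ln L$ the second entry of the
minimum diverges. Sending $L\to\infty$, and then $\delta\to0$ and $p\to1$, one gets
\be\label{limits}
\limsup_{L\to\infty}\frac{a(L)}{\ln L}=\limsup_{U\to\infty}\frac{\cP_U(A)}{U},\qquad
\liminf_{L\to\infty}\frac{a(L)}{\ln L}=\liminf_{U\to\infty}\frac{\cP_U(A)}{U}.
\ee
By \eqref{compare}, if the area law is violated at most logarithmically for one
region, the same is true for all regions.

Let $A_j$, $j=1,2$, be a box with a side of length $j$ along the unit vector $n$ and
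all other sides of unit length. Adding up the faces gives
\be\label{box}
H_U(n)=\cP_U(A_1)-\tfrac12\,\cP_U(A_2).
\ee
So if $a(L)/\ln L$ has a finite limit for all boxes, $H_U(n)/U$ has a limit $W(n)$
for all $n$. Conversely, if this limit exists it is uniform on the unit sphere,
because the $H_U/U$ are seminorms. Then $\cP_U(A)/U\to\int_{\partial A}W$ for every
region. \emph{Therefore the logarithmic coefficient exists for all regions if and
only if $W$ exists, and in that case \eqref{main1} holds.}

The measures $U^{-1}\int_0^U\mu_u\,du$ then have bounded mass. Passing to a weak
limit along a subsequence, we obtain an even positive measure $\mu$ with
\be\label{zonoid}
W(n)=\int|n\cdot e|\,d\mu(e).
\ee
Assume $W\neq0$. Let $\cF$ be the span of the support of $\mu$, and $k=\dim\cF$. The
function $W$ is a norm on $\cF$ and vanishes on its orthogonal complement.

We now use two classical results \cite{Schneider}. An even measure is determined by
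its transform \eqref{zonoid}. Moreover, by Minkowski's theorem, an even measure
whose support spans $\mathbb R^k$, $k\geq2$, is the distribution of surface area over
normal directions of a unique convex body symmetric about the origin. For $k=d$ and
given $N_f$ there is therefore a unique symmetric convex Fermi sea $\Gamma$ with
\be\label{identify}
\frac{W(n)}{4G_N}=\frac{N_f}{12\,(2\pi)^{d-1}}\int_{\partial\Gamma}|n\cdot n_p| .
\ee
For $k<d$ the same holds with a cylindrical Fermi surface which extends across a
Brillouin zone in the other $d-k$ directions. For $k=1$ it is a pair of parallel
planes. Thus \emph{a holographic logarithmic term always has the Widom form}
\eqref{widom}. Of course, non-convex Fermi surfaces with the same distribution of
normals give the same $W$.

\subsection{The remainder}

One can say more if $m(u)\leq\bar m$ for all $u$, and $A$ is a polyhedron or has a
$C^{1,1}$ boundary. For such regions
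\be\label{reg}
\Lambda^\sigma_e(A)\geq\Lambda_e(A)-C_A\,\sigma\qquad\text{for all }e,\sigma .
\ee
Indeed, a crossing with no other crossing within a distance $\sigma$ on the same line
contributes fully to $\Lambda_e^\sigma$. The deficit is therefore at most the
integral of $|n\cdot e|$ over the remaining points of $\partial A$. For a $C^{1,1}$
boundary there are tangent balls of a fixed radius $R$ on both sides, which force
$|n\cdot e|\leq\sigma/2R$ at these points. For a polyhedron, these points lie within
$\sigma$ of a face in another plane, and so have area $O(\sigma)$.

Set $U=\ln L$, $\varepsilon(u)=e^{(u-U)/2}$ and $\psi(u)=\varepsilon e^{-u}=1/(\varepsilon L)$.
For $u\leq U$ we use
$\sqrt{\alpha^2+\beta^2}\geq\varepsilon|\alpha|+(1-\varepsilon^2)|\beta|$ in
\eqref{area}. Since $\psi(u)\geq\frac12\int_u^U\psi$, the relations \eqref{slice}
lead to
\be
\mathrm{Area}(\gamma)\geq\int_0^Udu\left[\tfrac12\psi D+(1-\varepsilon^2)P_u(E_u)\right].
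\ee
Insert \eqref{key} with $\sigma=4\bar m\,\varepsilon(u)$. The negative term containing
$D$ is then at most $\psi D/2$ in size, and $D$ drops out of the bound. Using
\eqref{reg}, $\int_0^U\varepsilon\leq2$ and $\int_0^U\varepsilon^2\leq1$, we find
\be\label{rem}
-\bar m\,|\partial A|-8C_A\bar m^2\;\leq\;a(L)-\cP_{\ln L}(A)\;\leq\;|A| .
\ee
In particular, if $H_U=UW+O(1)$, the correction to \eqref{main1} is an ordinary area
term $O(L^{d-1})$.

\subsection{Hyperscaling violating backgrounds}

For a diagonal power law metric, $h_u(n)^2=\sum_iw_i^2e^{2\gamma_iu}n_i^2$. The
violation is at most logarithmic only if all $\gamma_i\leq0$, and then
$W(n)^2=\sum_{\gamma_i=0}w_i^2n_i^2$. This is the Widom coefficient of an ellipsoid
or of a cylinder over one. No other shape can come from such a metric.

Let us apply this to \eqref{aniso}, with the cutoff at $r=1$ and
$\kappa=d+z-\theta-1>0$. Here $u=\kappa\ln r$, $b=r^{\theta/d}/\kappa$, and
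\be
h_u(n)=\frac1\kappa\sqrt{r^{2(\theta-d+1)}\,n_y^2+r^{2(\theta-d-z+2)}\,|n_x|^2}.
\ee
When the largest exponent $\gamma_i=\gamma$ is positive, \eqref{two} with
$e^U=L^{1/(1+\gamma)}$ bounds $a(L)$ above and below by multiples of
$L^{\gamma/(1+\gamma)}$. We treat the two cases of \cite{AY} in turn, for regions
satisfying \eqref{reg}. At $z=1$ both reduce to the isotropic result.

\subsubsection*{Case A}

For $\theta=d-1$ and $z>1$, equation \eqref{rem} gives
\be
S(LA)=\frac{L^{d-1}\ln L}{4G_Nz}\int_{\partial A}|n_y|+O(L^{d-1}).
\ee
The Fermi surface is a pair of planes normal to the $y$ direction. For $0<z<1$, on the
other hand, every region has $a(L)\asymp L^{1-z}$. The logarithm of the strip is
then hidden under a power law violation.

\subsubsection*{Case B}

For $\theta=d+z-2$ and $z<1$ one finds
\be
S(LA)=\frac{L^{d-1}\ln L}{4G_N}\int_{\partial A}|n_x|+O(L^{d-1}),
\ee
which describes a round cylinder with its axis along $y$. For $z>1$, which includes
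the example $\theta=d$, $z=2$ of \cite{AY}, every region has $a(L)\asymp L^{1-1/z}$.
A logarithm for one orientation of a strip is therefore not enough to identify a
Fermi surface.

\section{Null energy condition}

The entropy does not depend on $N$, whereas the energy condition does. Let a prime
denote $d/du$, and define
\be
K=\tfrac12g^{-1}g',\qquad \nu=-\frac{N'}{N},\qquad X=\frac{Ne^{-u}}{b}\,(K+\nu).
\ee
The matrices $K$, $K'$, $X$ and $X'$ are self-adjoint with respect to $g$, and matrix
inequalities are meant in this sense. The Ricci tensor of \eqref{metric} is block
diagonal, with
\be\label{ricci}
R^t_t=\frac{e^u}{Nb}\Big(\frac{Ne^{-u}}{b}\,\nu\Big)',\qquad
R^u_u-R^t_t=\frac{1}{b^2}\Big(\nu-\frac{b'}{b}-\tr K^2\Big),\qquad
R^i_j-R^t_t\delta^i_j=-\frac{e^u}{Nb}\,X'^{\,i}{}_j .
\ee
The null energy condition is thus equivalent to a radial and a transverse inequality,
\be\label{nec}
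(\ln Nb)'\leq-\tr K^2,\qquad\qquad X'\leq0 .
\ee

As a first application consider \eqref{aniso}. With $\lambda_x=1-\theta/d$ and
$\lambda_y=z-\theta/d$, the radial inequality reads (see also \cite{GGP,GP})
\be
\kappa\,(2\lambda_x-1)\geq(d-1)\lambda_x^2+\lambda_y^2 .
\ee
In Case A, $\lambda_x=1/d$ and the left side is not positive, so the inequality
fails. In Case B, $\kappa=1$ and it becomes
$(\lambda_x-1)^2+(d-2)\lambda_x^2+\lambda_y^2\leq0$. This forces $d=2$ and
$z=\theta=0$. Hence the only logarithmic background of the form \eqref{aniso} which
obeys the null energy condition is $AdS_3\times\mathbb R$. We will see in section
four that the others can be repaired by changing $g_{tt}$.

\subsection{Monotonic functions}

Let $\cF$ be any fixed $k$-dimensional space of covectors. Denote by
$\det_\cF g^{-1}$ the determinant of the form $g^{ij}n_in_j$ restricted to $\cF$, in a
Euclidean orthonormal basis, and consider
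\be
\cY_\cF(u)=e^{-u/k}\,Nb\,\big({\det}_\cF\,g^{-1}\big)^{1/k}.
\ee
At a given $u$ choose a $g$-orthonormal basis $e_1,\dots,e_k$ of $g^{-1}\cF$, and put
$K_a=g(e_a,Ke_a)$. Then $(\ln\det_\cF g^{-1})'=-2\sum_aK_a$ and
$\tr K^2\geq\sum_aK_a^2$. The radial inequality gives
\be\label{mono}
(\ln\cY_\cF)'\leq-\frac1k-\sum_{a=1}^kK_a^2-\frac2k\sum_{a=1}^kK_a
=-\sum_{a=1}^k\Big(K_a+\frac1k\Big)^2\leq0 .
\ee
So every subspace defines a function which cannot increase toward the
IR.\footnote{For $k=d$ and a Poincar\'e invariant domain wall, $\cY_\cF=b$ and
\eqref{mono} is the holographic c-theorem of \cite{FGPW}. Entropic c-functions for
anisotropic flows were studied in \cite{CG,GP}.}

For the line spanned by a unit covector $n$ this function is
\be
Y_n=e^{-u}Nb\;g^{ij}n_in_j=h_u(n)\,v_n,\qquad v_n=N\sqrt{g^{ij}n_in_j},
\ee
where $v_n$ is the speed of a light front with normal $n$. The smallest eigenvalue of
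a positive form is at most the geometric mean of its eigenvalues. Applying this to
$g^{-1}(U)$ restricted to $\cF$, and using \eqref{mono} for $\cF$ and for the line
through $n$, we find that for every $U$ there is a unit $n\in\cF$ with
\be\label{Y}
Y_n(u)\leq Y_n(U)\leq e^{-(1-\frac1k)U}\,\cY_\cF(U)\leq C_0\,e^{-(1-\frac1k)U}
\qquad\text{for all }u\geq U,
\ee
where $C_0=N(0)\,b(0)$.

\subsection{Dynamical exponent}

By section two, a region of size $L$ collects its logarithm down to the depth
$u\simeq\ln L$. The time which light needs to reach a given depth defines a dynamical
exponent without any scaling assumption,
\be
\tau(U)=\int_0^U\frac{b}{N}\,du,\qquad
\hat z=\liminf_{U\to\infty}\frac{\ln\tau(U)}{U}.
\ee
For the metric \eqref{iso} with $\theta=d-1$ and $z>0$ one has $\hat z=z$.

From the definitions, $h_u(n)^2=\tau'\,Y_n\,e^{-u}$. The Cauchy--Schwarz inequality
and \eqref{Y} then give, for any $k$-dimensional $\cF$ and any $U_1<U_2$,
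\be\label{tau}
\min_{n\in\cF,\,|n|=1}\left(\int_{U_1}^{U_2}h_u(n)\,du\right)^2
\leq C_0\,e^{-(2-\frac1k)U_1}\,\big(\tau(U_2)-\tau(U_1)\big).
\ee
Suppose now that $W$ exists and has rank $k$, and let $\cF$ be the span of the
normals of the Fermi surface. Take $U_1=pU_2$ with $p<1$. The integral is
$(1-p)U_2W(n)+o(U_2)$ uniformly in $n$, and $W$ is a norm on $\cF$. The left side
of \eqref{tau} therefore exceeds one for large $U_2$, so that
$\hat z\geq p\,(2-1/k)$. Letting $p\to1$ we obtain
\be\label{zbound}
\hat z\geq2-\frac1k .
\ee

\subsection{Specific heat}

In \cite{OTU} the specific heat was found by blackening a power law metric. Here we
work directly with an arbitrary black brane of the form \eqref{metric} which obeys
\eqref{nec}. It has a regular horizon at $u=u_h$, temperature $T$ and entropy
density $s=e^{-u_h}/4G_N$.

At the horizon $N\to0$ and $-N'/b\to2\pi T$, while $K/b$ stays finite. Hence $X$
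tends to $2\pi Te^{-u_h}$ times the identity. Use a $g$-orthonormal frame transported
by $e'=-Ke$. Since $X$ commutes with $K$, its matrix in this frame is symmetric and
has derivative $X'\leq0$. It follows that $X\geq2\pi Te^{-u_h}$ everywhere outside
the horizon. Now $-(\ln v_n)'$ is the expectation value of $K+\nu$ in the direction
$g^{-1}n$, and so
\be
-v_n'\geq2\pi T\,e^{2u-u_h}\,h_u(n).
\ee
Integrating to the horizon, where $v_n\geq0$, one gets
\be
v_n(u)\geq2\pi Te^{u_h}J(u),\qquad
J(u)=\int_u^{u_h}e^{2(u'-u_h)}h_{u'}(n)\,du' .
\ee
Therefore
\be
-(J^2)'=2e^{2(u-u_h)}\,h_u(n)\,J\leq\frac{e^{-u_h}}{2\pi T}\;2e^{2(u-u_h)}\,Y_n(u).
\ee
Since $Y_n$ does not increase, a second integration gives
\be\label{thermal}
2\pi T\,J(U)^2\leq e^{-u_h}\big(1-e^{2(U-u_h)}\big)\,Y_n(U).
\ee
This is an equality for BTZ$\,\times\,\mathbb R^{d-1}$, with $n$ along the BTZ
direction.

Consider a family of such black branes with $s\to0$ and with $C_0$ bounded. To say
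that it describes a Fermi surface, we require the Widom law to hold on lengths
$L=(4G_Ns)^{-p}=e^{pu_h}$ with $0<p<1$. On these lengths the thermal entropy $sL^d$
is negligible compared with $L^{d-1}$. Precisely, we assume that there is a $W$ of
rank $k$ such that, for every such $p$ and every box $A$,
\be\label{hyp}
\frac{a(e^{pu_h})}{p\,u_h}\to\int_{\partial A}W\qquad\text{as }u_h\to\infty .
\ee
This is a condition on the boundary theory alone.

Apply \eqref{two} at $U=pu_h$. In the upper bound take $L=e^{pu_h}$, and in the lower
bound take $L=e^{p'u_h}$ with $p<p'<1$. Since $\eta$ is independent of the background,
the second entry of the minimum is exponentially larger than $a(L)$, and it is the
first entry which is bounded. Letting $u_h\to\infty$, and then $\delta\to0$ and
$p'\to p$, we find $\cP_{pu_h}(A)/u_h\to p\int_{\partial A}W$. By \eqref{box},
$H_{pu_h}/u_h\to pW$, uniformly on the unit sphere.

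For fixed $p<p'<1$ and large $u_h$ we thus have $\int_{pu_h}^{p'u_h}h_u(n)\,du\geq1$
for every unit $n\in\cF$. This implies $J(pu_h)\geq e^{-2(1-p)u_h}$. Choosing $n$ as
in \eqref{Y}, the inequality \eqref{thermal} becomes
\be
2\pi T\leq C_0\exp\left[-\Big(1+p-\frac pk-4(1-p)\Big)u_h\right].
\ee
As $p$ can be arbitrarily close to one, we arrive at
\be\label{sbound}
T\leq s^{\,2-\frac1k-o(1)},
\ee
which is the second bound in \eqref{main2}. If the specific heat behaves as $T^\alpha$,
then
\be\label{alpha}
\alpha\leq\frac{k}{2k-1}.
\ee
In any dimension, $\alpha>2/3$ forces $k=1$. \emph{A linear specific heat is
therefore possible only for a flat Fermi surface.}\footnote{Isotropic backgrounds
with $\alpha=1$ and a logarithm were proposed in \cite{Fan}. That logarithm comes
from a lower limit of integration which moves with the width of the strip. At fixed
cutoff $h_u$ decays exponentially in those backgrounds, and \eqref{two} gives an area
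law.}

\section{Backgrounds with a given Fermi surface}

Let $W\neq0$ be any function of the form \eqref{zonoid}, of rank $k$. In this section
we construct an asymptotically AdS solution with this $W$ and with $\hat z=2-1/k$.
The idea is to let the ellipsoid defined by $h_u$ vary slowly with depth, so that its
average is $W$ while the shear it produces tends to zero.

\subsection{Spatial metric}

Take $\cF$ to be spanned by the first $k$ axes, and write $n=(n_\cF,n_\perp)$. Given a
curve $q(u)$ of positive $k\times k$ matrices, set for $u\geq2$
\be\label{ansatz}
g^{-1}=\frac{e^{2u/k}}{\beta^2}\,q\;\oplus\;\mathbf 1_{d-k},\qquad
b=\beta\,e^{(1-\frac1k)u},\qquad \beta=(\det q)^{\frac1{2k}} .
\ee
Then $\det g=e^{-2u}$, and
\be
h_u(n)^2=n_\cF\cdot q\,n_\cF+\beta^2e^{-2u/k}|n_\perp|^2,\qquad
K=-\Big(\frac1k-\frac{\beta'}{\beta}+\frac12q'q^{-1}\Big)\oplus0 .
\ee
For $u\leq1$ we take hyperbolic space, $b=1/d$ and $g=e^{-2u/d}\,\mathbf 1$. On $[1,2]$
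we interpolate smoothly, keeping $\det g=e^{-2u}$.

To choose $q$, approximate $\mu$ by a finite sum of point masses $\mu_l$ at
directions $e_l\in\cF$, with total mass $|\mu|$. Then $W(n)$ is uniformly close to
\be
\sum_l\frac{\mu_l}{|\mu|}\sqrt{n_\cF\cdot q_l\,n_\cF},\qquad
q_l=|\mu|^2e_le_l^{T}+\epsilon\,\mathbf 1_k ,
\ee
for small $\epsilon>0$. Consider a smooth loop of positive matrices which starts and
ends at rest at the identity, stays at each $q_l$ for nearly a fraction
$\mu_l/|\mu|$ of its period, and moves quickly in between. In this way we obtain, for
each $j\geq1$, a loop $Q_j$ along which the average of
$\sqrt{n_\cF\cdot Q_jn_\cF}$ is within $1/j$ of $W(n)$ for all unit $n$.

Traverse $Q_j$ with a period $\ell_j$ so long that $q'q^{-1}$ and its derivative are
smaller than $1/j$. Repeat it until a depth $u_j$ with
\be
u_j\geq j\,\ell_{j+1}\big(1+\max\|Q_{j+1}\|^{1/2}\big),
\ee
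and then pass to $Q_{j+1}$. For $u_j\leq U\leq u_{j+1}$, the unfinished loop has
length at most $U/j$ and contributes at most $U/j$ to
$\int^U\sqrt{n_\cF\cdot q\,n_\cF}\,du$. The averages over the completed loops tend to
$W$. Moreover $\beta'/\beta\to0$, so $\beta e^{-u/k}$ is integrable. Hence
$H_U/U\to W$, and \eqref{main1} holds with the prescribed coefficient. We also have
\be\label{IR}
K\to-\tfrac1k\mathbf 1_k\oplus0,\qquad K'\to0,\qquad \frac{b'}{b}\to1-\frac1k .
\ee

\subsection{Time component}

Written in terms of $\nu$, the strict form of \eqref{nec} is
\be\label{strict}
\nu-\frac{b'}{b}-\tr K^2>0,\qquad
\Big(\nu+1+\frac{b'}{b}\Big)(K+\nu)-K'-\nu'>0 .
\ee
Let $\|\cdot\|$ denote the largest absolute value of an eigenvalue. Both inequalities
hold wherever $\nu'\leq0$ and
\be
\nu>\nu_*\equiv\max\Big\{\frac{b'}{b}+\tr K^2,\;-\frac{b'}{b},\;\|K\|+\|K'\|\Big\}.
\ee
By \eqref{IR}, $\nu_*\to1$. On $u\geq1$ we may therefore choose a smooth
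non-increasing $\nu>\nu_*+1/u$ which is constant on $[1,2]$ and tends to one.

On $u\leq1$ write $\nu=1/d+\zeta$. There \eqref{strict} reduces to $\zeta>0$ and
$\zeta'/\zeta<1+1/d+\zeta$. We take $\zeta=\zeta_0e^{2u/d}$ for $u\leq0$, and let
$\zeta'/\zeta$ decrease smoothly from $2/d$ to zero on $[0,1]$. The constant $\zeta_0>0$
is fixed by matching at $u=1$.

With $N=\exp(-\int_0^u\nu)$, the metric approaches $AdS_{d+2}$ of unit radius as
$u\to-\infty$. It satisfies \eqref{strict} and $X>0$ everywhere. In the IR,
\be\label{sat}
(\ln\tau')'=\frac{b'}{b}+\nu\to2-\frac1k ,
\ee
so the bound \eqref{zbound} is saturated.

The same argument works for any IR spatial metric for which $\nu_*$ is bounded, if
one takes $\nu$ to be a large constant. This repairs Cases A and B. It also gives a
simple example which is not an ellipse. For $d=k=2$ choose
$q=\mathrm{diag}(e^{2c\sin u},e^{-2c\sin u})$ with $c\neq0$. Then
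\be
W(n)=\frac1{2\pi}\int_0^{2\pi}du\,\sqrt{e^{2c\sin u}\,n_1^2+e^{-2c\sin u}\,n_2^2},
\ee
and by \eqref{rem} the correction to the Widom term is $O(L)$. This $W$ has the
symmetry of a square, so it could describe an ellipse only if it were isotropic. But
on the axes it equals the average of $\cosh(c\sin u)$, while on the diagonals it
equals the strictly larger average of $\sqrt{\cosh(2c\sin u)}$.

\subsection{Matter fields}

As was done for isotropic metrics in \cite{OTU}, we now read off the couplings from
the geometry. Consider a dilaton and $d$ axions,
\be\label{action}
I=\frac1{16\pi G_N}\int d^{d+2}x\sqrt{-G}\left[R-\frac12(\partial\phi)^2-V(\phi)
-\frac12Z_{ij}(\phi)\,\partial\chi^i\cdot\partial\chi^j\right],
\ee
with $\phi=\phi(u)$ and linear axion profiles $\chi^i=x^i$ as in \cite{AW}. The axion
equations hold identically. The Einstein equations are equivalent to
\be\label{couplings}
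\phi'^2=2b^2\,(R^u_u-R^t_t),\qquad Z_{ij}=2\,(R_{ij}-R^t_t\,g_{ij}),\qquad V=d\,R^t_t .
\ee
By \eqref{ricci} and \eqref{strict}, $Z$ is positive definite and we may take
$\phi'>0$, with $\phi\to0$ at the boundary. Since $\phi'^2>2/u$ for $u\geq1$, the
dilaton covers the whole half line. Thus \eqref{couplings} defines $V$ and $Z$ as
smooth functions of $\phi>0$. The dilaton equation follows from the Bianchi identity,
because $\phi'\neq0$.

For $u\leq0$ one finds $\phi=d\sqrt{2\zeta}$ and
\be
V=-d(d+1)-\frac d2\,\phi^2-\frac{\phi^4}{4d},\qquad
Z_{ij}=\zeta_0\left(2d(d-1)+\phi^2\right)\delta_{ij}.
\ee
The couplings therefore extend to smooth even functions, and the AdS vacuum has a
scalar of mass squared $-d$, dual to a relevant operator. We conclude that
\emph{every Widom coefficient is realized, with $\hat z=2-1/k$, by an asymptotically
AdS solution of a theory \eqref{action} with positive kinetic terms.}

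\subsection{Black branes}

To see that \eqref{sbound} is also optimal, make the replacements $N^2\to fN^2$ and
$b^2\to b^2/f$ in the above metric, where
\be\label{black}
f(u)=1-\frac{F(u)}{F(u_h)},\qquad F(u)=\int_{-\infty}^ue^{u'}\,\frac bN\,du' .
\ee
The radial inequality in \eqref{nec} is unchanged, and $X$ is replaced by
\be
X_f=fX+\frac{1}{2F(u_h)} .
\ee
Since $f'<0$, $X>0$ and $X'<0$, we have $X_f'<0$. The null energy condition thus
holds everywhere outside the horizon.

By \eqref{sat}, $F(u)=e^{(3-1/k)u+o(u)}$. For $p<1$ it follows that $f\to1$ uniformly
on $u\leq pu_h$, and \eqref{two} shows that \eqref{hyp} holds with the prescribed $W$.
The temperature is
\be
T=\frac{e^{u_h}}{4\pi F(u_h)}=e^{-(2-\frac1k)u_h+o(u_h)},
\ee
which saturates \eqref{sbound}. So for no Fermi surface does the null energy
condition imply a better exponent.

In general the couplings \eqref{couplings} of these black branes depend on $u_h$.
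They do not for the pure scaling metric \eqref{ansatz} with constant $q$ and constant
$\nu>1$. In that case $F$ is proportional to $be^u/N$, so the blackening changes $X$,
and the bracket in $R^t_t$ in \eqref{ricci}, only by constants. All the black branes
then solve a single theory with exponential couplings, of the kind studied in
\cite{GGP,GGMPR}. They have $s\propto T^\alpha$ with $1/\alpha=\nu+1-1/k$, which comes
arbitrarily close to \eqref{alpha} as $\nu\to1$.

\section{Discussions}

We have determined the logarithmic term of the holographic entanglement entropy for
all regions of finite perimeter in all static, translation invariant backgrounds. At
each depth the geometry defines an ellipsoidal norm, and the coefficient of the
logarithm is the radial average of these norms. The possible averages are exactly
the coefficients which occur in the Widom formula. For $d\geq3$ this agreement is a
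real restriction, since there are norms, such as $\max_i|n_i|$, which cannot be
written in the form \eqref{zonoid} \cite{Schneider}.

The null energy condition excludes none of these shapes. It does bound the dynamical
and specific heat exponents, and the optimal bounds depend on the Fermi surface only
through its rank. The obstruction to a classical dual of a Landau Fermi liquid found
in \cite{OTU} therefore extends to every Fermi surface which is not flat.

Our results have some limitations. The couplings in section four are fitted to the
desired Fermi surface, and we have not studied stability, the resolution of the IR
geometry, or an embedding in string theory. For non-ellipsoidal shapes we have shown
that the thermal bound is saturated by metrics obeying the null energy condition, but
not by a family of solutions of one fixed action. Finally, the derivation uses a
static metric with continuous translation symmetry. It would be interesting to know
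what replaces \eqref{main2} for stationary backgrounds and for lattices which remain
important in the IR.

\end{document}
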